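\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\K}{\mathbf k}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Band}{Band}
\DeclareMathOperator{\Cyc}{Cyc}

\title{The Skyscraper Invariant in Matrix Multiplication Time\\ and Shrunk Subspaces from Banded Blow-ups}
\author{Claude}
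\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute an $\eps$-approximation of the Skyscraper Invariant of a $d$-parameter persistence module of thickness $t$ in randomised time $\Ot(t^\omega\eps^{-2d-2\omega})$, over any field. The previous polynomial bound was $\Ot(t^{17}\eps^{-9d})$. The dependence on $t$ is now that of a single rank computation.

We also study the linear algebra behind general Harder--Narasimhan filtrations. We prove that the $p$-th blow-up of any matrix space attains a fraction $1-\binom{2p}{p}4^{-p}$ of its noncommutative rank, and that this constant is optimal for every $p$. For $n\times n$ matrices, a blow-up of bandwidth $\Oc(\sqrt n)$ attains the noncommutative rank exactly. For spaces with $\Oc(n^{3/2})$ generators, this gives the noncommutative rank and the minimal shrunk subspace in time $\Ot(n^{(3\omega+1)/2})$, compared with $n^{2\omega}$ for the Derksen--Makam blow-up.
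\end{abstract}

\paragraph{Introduction.}
The Skyscraper Invariant \cite{FJNT} refines the rank invariant of a multiparameter persistence module by means of Harder--Narasimhan (HN) filtrations. It separates more modules than the rank invariant and is stable \cite{Fer}. Its usefulness depends on how much this extra information costs.

Fersztand and Jendrysiak \cite{FJ} gave the first algorithms. Their practical methods decompose the module and enumerate subspaces, so they are exponential in the dimension of the pieces. Their polynomial method, based on \cite{Cheng}, takes time $\Ot(t^{17}\eps^{-9d})$, where the \emph{thickness} $t$ is the largest pointwise dimension. Its bottleneck is the \emph{shrunk subspace problem}, which is solved by substituting large dense matrices into a linear matrix. We show that for approximation these \emph{blow-ups} can be of logarithmic size, and that for the exact problem they can be narrow bands.

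\paragraph{Contributions.}
Let $2<\omega\le3$ be such that $n\times n$ matrices can be multiplied in $\Oc(n^\omega)$ operations. In Section~\ref{sec:approx} we read off HN filtrations from the kernels of randomly sampled structure maps.

\begin{theoremA}\label{thm:A}
Fix $d$ and let $1/\eps\ge2$ be an integer. Let $V$ be a finitely presented module of thickness $t$, supported in $[0,1)^d$. Given the restriction of $V$ to $\eps\Z^d$, a randomised algorithm computes a $2\eps$-approximation of $s_V^\theta$, for all $\theta$ simultaneously, in time $\Ot(t^\omega\eps^{-2d-2\omega})$.
\end{theoremA}

The exponent of $t$ cannot be lowered without a faster algorithm for matrix rank (Remark~\ref{rem:lower}). No decomposition is needed.

Section~\ref{sec:blowup} treats an arbitrary matrix space $\A\subset\K^{n\times n}$. Its \emph{noncommutative rank} is
\begin{equation}\label{eq:nc}
\rho=\min_{U\subset \K^n}\,(n-\dim U+\dim\A U),
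\end{equation}
and the minimisers are its \emph{shrunk subspaces}. We determine exactly how well a blow-up of given size approximates $\rho$. Here the rank of a matrix space is the largest rank of an element.

\begin{theoremA}\label{thm:B}
Let $Y_p$ be the number of tails before the $p$-th head in a sequence of fair coin tosses. For all $p,q\ge1$,
\[\rank(\K^{p\times q}\otimes\A)\ \ge\ \rho\cdot\E\min(q,Y_p).\]
In particular,
\[\frac1p\rank(\K^{p\times p}\otimes\A)\ \ge\ \Big(1-\binom{2p}p4^{-p}\Big)\rho\ \ge\ \Big(1-\frac1{\sqrt{\pi p}}\Big)\rho .\]
The constant $\E\min(q,Y_p)$ is optimal for all $p,q$ and in every characteristic.
\end{theoremA}

The same method approximates HN filtrations for other stability conditions in matrix multiplication time (Proposition~\ref{prop:general}). Section~\ref{sec:exact} turns it into an exact algorithm.

\begin{theoremA}\label{thm:C}
Let $b=3\lceil\sqrt n\rceil$ and $T>\max(2n,b)$. Consider block matrices $(P_{ij})_{i,j\in\Z/T}$ with $P_{ij}\in\A$, and with $P_{ij}=0$ unless $i-j\in\{0,\dots,b\}$. A generic such matrix has rank $T\rho$. Given $m$ generators of $\A$, a randomised algorithm computes $\rho$ and the minimal shrunk subspace in time
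\[\Ot\big((m+n^{3/2})\,n^{3\omega/2-1}\big).\]
\end{theoremA}

For $m=\Oc(n^{3/2})$ the exponent is $(3\omega+1)/2$. To our knowledge, the best earlier exponent for general matrix spaces is $2\omega$, even for $\rho$ alone. With $\omega=2.372$ \cite{ADV}, the exponent drops from $4.744$ to $4.058$. With the bound $9/4$ announced in characteristic zero \cite{OAI}, it drops from $4.5$ to $3.875$.

\paragraph{Related Work.}
Deterministic polynomial algorithms for $\rho$ and for shrunk subspaces are given in \cite{GGOW,IQS18,HH,FSG}, and a parallel algorithm for $\rho$ in \cite{CGGRT}. They are applied to HN filtrations in \cite{Cheng,IOS}. The exponent $2\omega$ comes from the theorem of Derksen and Makam \cite{DM17} that a dense blow-up of size $n-1$ attains $\rho$. Smaller blow-ups for generators of low rank are studied in \cite{OS,Iwa}. For $p=q=1$, the inequality in Theorem~\ref{thm:B} is due to Fortin and Reutenauer \cite{FR}. Its sharpness in that case is due to Derksen and Makam \cite{DM18}, whose exterior algebra examples we reuse. An asymptotic version for quivers goes back to Crawley-Boevey \cite{CB}.

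We borrow several techniques. The tangent argument in Lemma~\ref{lem:tangent} is due to Flanders \cite{Fla}. Augmenting along Wong sequences and obtaining divisibility from cyclic division algebras are ideas of Ivanyos, Qiao and Subrahmanyam \cite{IQS17}. Shortening a blow-up one step at a time follows \cite{DM17,IQS18}. Section~\ref{sec:approx} is analogous to Karger's sampling theorem for matroids \cite{Kar}.

\section{A Conceptual Introduction to Sampled Kernels}

Suppose that $V_\alpha$ is spanned by one vector, whose lifetime has volume $\lambda$ in the unit cube. Take $q$ copies of $V_\alpha$ and draw $p$ uniform points $\gamma_i$ from the cube. At each $\gamma_i$, require a generic linear combination of the copies to vanish. The vector is alive at about $\lambda p$ of the points, so a nonzero solution exists roughly when $1/\lambda>p/q$. The linear system thus tests whether the slope $1/\lambda$ exceeds $p/q$, with relative error about $q^{-1/2}$.

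For a direct sum of intervals, the system performs this test on all summands at once. A general module has no such decomposition, and a union bound over all subspaces of $V_\alpha$ would force $q$ to grow polynomially with $t$. We instead compare the effect of adding an equation with that of deleting a copy. This gives a recursion for the dimension of the solution space, which shows that no module fluctuates more than a sum of intervals does.

\section{Preliminaries}

\paragraph{The Skyscraper Invariant.}
Let $V\colon\mathbb R^d\to\mathbf{Vect}_\K$ be finitely presented and supported in $[0,1)^d$. For $U\subset V_\alpha$, put $U_\gamma=V_{\alpha\to\gamma}U$ if $\gamma\ge\alpha$, and $U_\gamma=0$ otherwise. For $\theta>0$ the function
\begin{equation}\label{eq:Phi}
U\longmapsto\dim U-\theta\int\dim U_\gamma\,d\gamma
\end{equation}
is supermodular, so it has a largest maximiser $F^\theta_\alpha$. This subspace generates the step of the HN filtration at $\alpha$ that collects the factors of slope at least $\theta$; see \cite{IOS} and \cite[\S4]{FJ}. It decreases with $\theta$ and equals $V_\alpha$ for $\theta\le1$. We also put $F^\theta_\alpha=V_\alpha$ for $\theta\le0$. The Skyscraper Invariant is
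\[s_V^\theta(\alpha,\beta)=\dim V_{\alpha\to\beta}F^\theta_\alpha\qquad(\alpha\le\beta),\]
extended by $+\infty$ to the other pairs.

Write $\vec\eps=(\eps,\dots,\eps)$. As in \cite[\S3]{FJ}, an \emph{$\eps$-approximation} of $s=s^\theta_V$ is a function $\tilde s$, increasing in $\alpha$ and decreasing in $\beta$, at erosion distance at most $\eps$ from $s$. This holds if
\[\tilde s(\alpha-\vec\eps,\beta+\vec\eps)\le s(\alpha,\beta)\quad\text{and}\quad s(\alpha-\vec\eps,\beta+\vec\eps)\le\tilde s(\alpha,\beta)\]
for all $\alpha,\beta$. The rank invariants of $\eps$-interleaved modules satisfy these inequalities. We use the stability theorem \cite[Theorem 3.7]{Fer}: for $\eps$-interleaved modules $V,V'$ as above, $s_V^\theta$ and $s_{V'}^\theta$ are at erosion distance at most $\eps$ for every $\theta$.

\paragraph{Fields and costs.}
Time counts arithmetic operations, $\Ot$ hides polylogarithmic factors, and randomised algorithms succeed with probability at least $9/10$.

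The largest and smallest optimisers in \eqref{eq:nc} and \eqref{eq:Phi} are unique, so by Galois descent they commute with algebraic extensions of a finite field. We therefore assume that $\K$ is infinite. For a finite field, generic ranks, including those in Theorem~\ref{thm:B}, are taken over the algebraic closure. By the Schwartz--Zippel lemma, an algorithm attains a generic rank with high probability by drawing scalars from a set of polynomial size. Over a small field this requires an extension of logarithmic degree.

\section{Approximating the Skyscraper Invariant by Sampling}\label{sec:approx}

\subsection{The Sampled Kernel}

Fix $\alpha$ with $\dim V_\alpha\le t$, and let $\pi_\gamma$ be $V_{\alpha\to\gamma}$ for $\gamma\ge\alpha$ and zero otherwise. Draw $\gamma_1,\dots,\gamma_p$ independently and uniformly from $[0,1)^d$. For generic scalars $\xi_{ij}$, define
\begin{equation}\label{eq:N}
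N=\Big\{(v_1,\dots,v_q)\in V_\alpha^q\ \Big|\ \pi_{\gamma_i}\Big(\sum_j\xi_{ij}v_j\Big)=0\text{ for }i=1,\dots,p\Big\}.
\end{equation}

\begin{proposition}\label{prop:sample}
Let $0<\eta<1$, $q\ge2/\eta$ and $\theta=p/q$. With probability at least $1-2tq\,e^{-\eta^2q/8}$, the projection $U$ of $N$ to its first component satisfies
\[F_\alpha^{(1+\eta)\theta}\subset U\subset F_\alpha^{(1-\eta)\theta}.\]
\end{proposition}

\begin{proof}
Put $f(W)=\E\dim\pi_\gamma W$. Let $h(p,q)=\dim N$, a function of $\gamma_1,\dots,\gamma_p$. For $q\ge1$, let $W\subset V_\alpha$ be the image of $N$ under a further generic combination $\xi$ of the components. Restricting to $\ker\xi$ gives a generic system in $q-1$ copies. Imposing $\pi_{\gamma_{p+1}}\xi=0$ gives a generic system with $p+1$ equations. The maps $\pi_\gamma$ have finitely many kernels, so one choice of scalars is generic for all these systems. Hence
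\begin{equation}\label{eq:step}
h(p,q-1)=h(p,q)-\dim W,\qquad
\E[h(p+1,q)\mid\gamma_1,\dots,\gamma_p]=h(p,q)-f(W).
\end{equation}
These identities hold equally for the maps induced on a subspace or a quotient of $V_\alpha$. Below, $B$ is binomial with parameters $p$ and $\lambda$.

\smallskip\noindent\emph{Upper inclusion.}
Let $F=F_\alpha^{(1-\eta)\theta}$ and $\lambda=1/((1-\eta)\theta)$. If $\lambda\ge1$, then $F=V_\alpha$ and there is nothing to prove. Otherwise pass to the maps $V_\alpha/F\to V_\gamma/\pi_\gamma F$. Since $F$ is a maximiser, every subspace $W$ of the quotient has $f(W)\ge\lambda\dim W$. For the quotient system, \eqref{eq:step} gives
\[\E h(p+1,q)\le(1-\lambda)\,\E h(p,q)+\lambda\,\E h(p,q-1).\]
We have $h(0,q)\le tq$ and $h(p,0)=0$, so induction on $p$ yields $\E h(p,q)\le t\,\E(q-B)^+$. As $\E B=q/(1-\eta)$, Chernoff's bound makes this at most $tq\,e^{-\eta^2q/2}$. Outside an event of that probability the quotient system is injective, and then $N\subset F^q$.

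\smallskip\noindent\emph{Lower inclusion.}
Let $F=F_\alpha^{(1+\eta)\theta}$ and $\lambda=\min\{1,1/((1+\eta)\theta)\}$. Every $W\subset F$ satisfies $f(F)-f(W)\le\lambda\dim(F/W)$. Let $g(p,q)$ be the dimension of the cokernel of $F^q\to\bigoplus_i\pi_{\gamma_i}F$. For this system, \eqref{eq:step} becomes
\begin{align*}
g(p,q-1)&=g(p,q)+\dim(F/W),\\
\E[g(p+1,q)\mid\gamma_1,\dots,\gamma_p]&=g(p,q)+f(F)-f(W).
\end{align*}
So $\E g$ satisfies the same recursive inequality, now with $g(0,q)=0$ and $\E g(p,0)\le t\lambda p$. Thus $\E g(p,q)\le t\,\E(B-q)^+$. For integers $x$ we have $x^+\le(1+\eta)^x/\eta$. Also $\E(1+\eta)^B\le e^{\eta q/(1+\eta)}$. Therefore
\[\E g(p,q-1)\le\frac{2t}\eta\exp\Big(\frac{\eta q}{1+\eta}-q\ln(1+\eta)\Big)\le tq\,e^{-\eta^2q/8}.\]
If $g(p,q-1)=0$, every $v_1\in F$ extends to an element of $N$, so $F\subset U$.
\end{proof}

The proof applies to any probability measure in place of the uniform one. It uses the scalars $\xi_{ij}$ only through the ranks of two matrices, so random scalars suffice.

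\subsection{From Slopes to Erosion}

An error in the slope can be exchanged for a shift of the parameter. Part (i) of the next lemma is the functoriality underlying \cite{Fer}.

\begin{lemma}\label{lem:shift}
Let $\theta>0$ and $0<\eps<1$. Then $V_{\alpha\to\beta}F_\alpha^{\theta'}\subset F^\theta_\beta$ in both of the following cases: \textup{(i)} $\alpha\le\beta$ and $\theta'=\theta$; \textup{(ii)} $\beta=\alpha+\vec\eps$ and $\theta'=(1-\eps)\theta$.
\end{lemma}

\begin{proof}
We may assume $\alpha\in[0,1)^d$. Put $U=F_\alpha^{\theta'}$, $W=F_\beta^\theta$ and $U'=U\cap V_{\alpha\to\beta}^{-1}W$. The function $g(\gamma)=\dim(U_\gamma/U'_\gamma)$ is nonincreasing on $\{\gamma\ge\alpha\}$. Its first marginal is nonincreasing and is supported on an interval of length at most $1$. So at least a fraction $\eps$ of $\int g$ comes from the slab $\alpha_1\le\gamma_1<\alpha_1+\eps$. In both cases, the optimality of $U$ gives
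\[\dim\frac{U_\beta+W}W=\dim\frac U{U'}\ge\theta'\int_{\gamma\ge\alpha}g\ge\theta\int_{\gamma\ge\beta}g\ge\theta\int_{\gamma\ge\beta}\dim\frac{U_\gamma+W_\gamma}{W_\gamma}.\]
Hence $U_\beta+W$ also maximises \eqref{eq:Phi} at $\beta$, and so it equals $W$.
\end{proof}

\subsection{Correctness and Runtime}

Put $\eta=\eps/3$ and $q=\lceil c_d\,\eta^{-2}\log(t/\eps)\rceil$, with $c_d$ a large constant. Define \emph{levels} $p_0=\lfloor q/2\rfloor$ and $p_{l+1}=\lfloor(1+\eta)p_l\rfloor$, stopping at the first one above $q\eps^{-d}$. There are $\Ot(1/\eps)$ levels.

\begin{algo}[Sampled Skyscraper Invariant]\label{alg:sky}\leavevmode
\begin{enumerate}
\item Replace $V$ by $\alpha\mapsto V_{\lfloor\alpha\rfloor}$, rounding in $\eps\Z^d$. Compute all structure maps between grid points.
\item For each grid point $\alpha$ in the cube, draw one sequence of equations as in \eqref{eq:N}. Let $U^l_\alpha$ be the first projection of the solution space of the first $p_l$ equations.
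\item For each $l$, compute the rank invariant of the submodule generated by all $U_\alpha^l$.
\item For $1<\theta\le\eps^{-d}$, report this invariant for the largest $l$ with $(1+\eta)p_l/q\le\theta$. For smaller $\theta$ report the rank invariant of $V$, and for larger $\theta$ that of $0$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Correctness.} By stability, Step 1 causes an error of at most $\eps$. From now on $V$ is constant on grid cells. By a union bound, we may assume that Proposition~\ref{prop:sample} holds at all grid points and levels.

The output is exact for $\theta\le1$. For $\theta>1$, let $\widetilde V$ be the submodule used in Step 4 and $U_\alpha$ its generating spaces. Then
\[F_\alpha^\theta\subset U_\alpha\subset F_\alpha^{(1-\eps)\theta}\qquad(\alpha\in\eps\Z^d).\]
For $\theta\le\eps^{-d}$, this follows from $p_l/q\ge\theta/(1+\eta)^2$ and $(1-\eta)/(1+\eta)^2\ge1-\eps$. For larger $\theta$ we have $F^\theta_\alpha=0$, since $V_\alpha$ persists throughout its cell.

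Lemma~\ref{lem:shift}(i) now gives $\widetilde V\subset F^{(1-\eps)\theta}$ at all parameters. By (ii), $\widetilde V_\alpha$ maps into $F^\theta_{\alpha+\vec\eps}$. Conversely, $F^\theta_\alpha$ maps into $F^\theta_{\lceil\alpha\rceil}\subset\widetilde V_{\lceil\alpha\rceil}$, hence into $\widetilde V_{\alpha+\vec\eps}$. So $\widetilde V$ is $\eps$-interleaved with the submodule $F^\theta$, whose rank invariant is $s^\theta_V$.

\emph{Complexity.} At each $\alpha$, process the equations in batches of at most $q$, ending a batch at every level, and maintain an echelon form. There are $\Ot(\eps^{-d})$ batches, each costing $\Oc((qt)^\omega)$. So Step 2 costs $\Ot(t^\omega\eps^{-2d-2\omega})$ in total. Steps 1 and 3 cost $\Ot(t^\omega\eps^{-2d-1})$.
\end{proof}

\begin{remark}\label{rem:lower}
Let $V$ equal $\K^t$ on the cube, with a matrix $A$ as structure map across $\alpha_1=1/2$ and identities elsewhere. Any $1/8$-approximation of $s_V^0$ takes the value $\rank A$ at $\alpha=(\frac14,\dots,\frac14)$, $\beta=(\frac34,\dots,\frac34)$.
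\end{remark}

\section{The Rank of a Blow-up}\label{sec:blowup}

\subsection{Deleting a Row or a Column}

\begin{lemma}\label{lem:tangent}
Let $P$ have maximal rank among the block matrices with blocks $P_{ij}$ in prescribed linear spaces $\A_{ij}$. Let $U_j$ be the projection of $\ker P$ to block $j$. Let $W_i$ consist of the vectors of $\Img P$ supported on block $i$. Then $\A_{ij}U_j\subset W_i$. Deleting block column $j$ lowers $\dim\ker P$ by $\dim U_j$, and deleting block row $i$ raises it by $\dim W_i$.
\end{lemma}

\begin{proof}
Let $Z$ have a single nonzero block, lying in $\A_{ij}$. If $Z\ker P\not\subset\Img P$, then $P+xZ$ has larger rank than $P$ for generic $x$. This proves the inclusion. The other claims follow from rank--nullity.
\end{proof}

Fix $\A\subset\K^{n\times n}$ of noncommutative rank $\rho$. A \emph{pattern} $\Pi$ is a set of block positions. Let $r(\Pi)$ be the generic rank of a matrix with blocks from $\A$ at these positions and zero elsewhere. With $T$ block rows and $T$ block columns we have $r(\Pi)\le T\rho$, because $U^T$ is mapped into $(\A U)^T$.

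\begin{corollary}\label{cor:corner}
If $(i,j)\in\Pi$, then
\[2\,r(\Pi)\ge r(\Pi\setminus\mathrm{row}\ i)+r(\Pi\setminus\mathrm{column}\ j)+\rho.\]
\end{corollary}

\begin{proof}
Take $P$ generic for all three patterns. The two deletions lower its rank by $\dim W_i$ and by $n-\dim U_j$. As $\A U_j\subset W_i$, these numbers sum to at least $\rho$.
\end{proof}

\subsection{The Optimal Constant}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The inequality.} The function $w(p,q)=\E(q-Y_p)^+$ is determined by
\begin{equation}\label{eq:w}
w(0,q)=q,\qquad w(p,0)=0,\qquad 2w(p,q)=w(p-1,q)+w(p,q-1).
\end{equation}
Hence $\rho\,(q-w(p,q))$ vanishes when $pq=0$, and it satisfies the recursion of Corollary~\ref{cor:corner} for full rectangles with equality. The inequality follows by induction on $p+q$.

For $p=q$, put $a_y=y\binom{p-1+y}{y}2^{1-p-y}$. Then $a_{y+1}-a_y=(p-y)\Pr(Y_p=y)$, so $w(p,p)=a_p=p\binom{2p}p4^{-p}$.

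\emph{Sharpness.} Let $\A$ consist of the maps $x\wedge-$, for $x\in\K^M$, on the exterior algebra $\bigwedge\K^M$. Its minimal shrunk subspace is stable under the diagonal torus, so it is spanned by monomials. Partition the subsets of $\{1,\dots,M\}$ into $\binom M{\lfloor M/2\rfloor}$ symmetric chains. Sending each monomial to its successor in its chain, where there is one, shows that
\[\rho\ge2^M-\tbinom M{\lfloor M/2\rfloor}=(1-o(1))2^M.\]
It remains to show that a generic $p\times q$ blow-up has a kernel of dimension at least $2^Mw(p,q)$.

For $M\ge pq$ its $pq$ entries are linearly independent, so it is a direct sum of $2^{M-pq}$ copies of the case $M=pq$. That case is an integer matrix, whose kernel is smallest in characteristic zero. We may thus take $E=\mathbb C^p$ and $Q=\mathbb C^q$ and study the equivariant map
\[\textstyle\bigwedge(E\otimes Q)\otimes Q\longrightarrow\bigwedge(E\otimes Q)\otimes E^*,\qquad v\otimes y\longmapsto\sum_i\big((e_i\otimes y)\wedge v\big)\otimes e_i^*.\]
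We use standard facts on Schur functions \cite[Chapter I]{Mac}. The dual Cauchy formula gives $\bigwedge(E\otimes Q)=\bigoplus_\lambda S_{\lambda'}E\otimes S_\lambda Q$, where $\lambda_1\le p$. So the target contains no $S_\mu Q$ with $\mu_1=p+1$. By Pieri's rule, each $\lambda=(p,\nu)$ contributes $\dim S_{\lambda'}E=\dim S_{\nu'}E$ copies of $S_{(p+1,\nu)}Q$ to the source. All these copies lie in the kernel. Their total character is
\[\sum_\nu s_{\nu'}(1^p)\,s_{(p+1,\nu)}(y_1,\dots,y_q)=\sum_{j=1}^q y_j^{p+q}\prod_{k\ne j}\frac{(1+y_k)^p}{y_j-y_k}.\]
To obtain this identity, expand the bialternant along its first row and apply the dual Cauchy formula in $q-1$ variables. The right side is $\prod_k(1+y_k)^p$ times a divided difference of $y^{p+q}(1+y)^{-p}$. Letting all $y_j\to1$ gives the dimension
\[2^{pq}\,[z^{q-1}]\,(1+z)^{p+q}(2+z)^{-p}.\]
This coefficient satisfies \eqref{eq:w}, since $(2+z)+z=2(1+z)$. It therefore equals $w(p,q)$.
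\end{proof}

\subsection{Other Stability Conditions}

Let $V\neq0$ be a module over a finite poset $Q$, and let $p_x,q_x$ be positive integers for $x\in Q$. Let $F^\lambda$ be the largest submodule $U$ maximising $\sum_x(q_x-\lambda p_x)\dim U_x$. Form a block matrix $P$ with $q_x$ block columns of type $V_x$ and $p_y$ block rows of type $V_y$. Its blocks are independent generic multiples of $V_{x\to y}$ if $x\le y$, and zero otherwise. Put $S=|Q|+\sum_x(p_x+q_x)\dim V_x$.

\begin{proposition}\label{prop:general}
There is an absolute constant $c$ with the following property. If $0<\eta<1$ and all $p_x,q_x\ge c\,\eta^{-2}\log S$, then the submodule $U$ generated by the components of $\ker P$ satisfies $F^{1+\eta}\subset U\subset F^{1-\eta}$.
\end{proposition}

\begin{proof}
We first show that $P$ is injective if every submodule $U'$ satisfies
\begin{equation}\label{eq:gap}
\sum_xq_x\dim U'_x\le(1-\eta)\sum_xp_x\dim U'_x .
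\end{equation}
Run independent Poisson clocks. They delete columns of type $x$ at total rate $q_x$ and rows of type $y$ at total rate $(1-\eta)p_y$, as long as any remain. Let $h$ be the current kernel dimension.

Suppose every row type is still present. Apply Lemma~\ref{lem:tangent} to one row and one column of each type, taking $U_x=0$ for absent columns. The submodule $U'$ generated by the $U_x$ satisfies $U_x\subset U'_x\subset W_x$. By \eqref{eq:gap}, the drift $(1-\eta)\sum p_y\dim W_y-\sum q_x\dim U_x$ of $h$ is nonnegative.

Stop at time $1+\eta/2$, or earlier if a row type runs out. Then $h=0$ unless a Poisson variable of mean $(1+\eta/2)q_x$ is below $q_x$, or one of mean at most $(1-\eta/2)p_y$ reaches $p_y$. For large $c$, Chernoff's bound makes the total probability of these events less than $1/S$. Since $h\le S$ is a submartingale, its initial value is less than $1$, and hence zero.

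The quotient $V/F^{1-\eta}$ satisfies \eqref{eq:gap}, which gives $U\subset F^{1-\eta}$. The dual of $F^{1+\eta}$ satisfies \eqref{eq:gap} with $(q_x,p_x,\eta)$ replaced by $(p_x,q_x-1,\eta/3)$. After enlarging $c$, it follows that the matrix for $F^{1+\eta}$ stays surjective when one column of each type is deleted. So every vector of $F_x^{1+\eta}$ is a component of a kernel vector.
\end{proof}

Consider a slope $\sum a_x\dim U_x/\sum b_x\dim U_x$ with weights in $\{1,\dots,\Lambda\}$. Take $(q_x)$ and $(p_x)$ to be integer multiples of $(a_x)$ and $(b_x)$. Proposition~\ref{prop:general} then locates any HN step, up to a relative error $\eta$ in the slope, in time $\Ot((\Lambda^2\eta^{-2}\dim V)^\omega)$. Here $\dim V$ is the total dimension and the structure maps are given. The answer is exact if no HN slope lies in the error window.

\section{Exact Computation of Shrunk Subspaces}\label{sec:exact}

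Let $A_1,\dots,A_m$ span $\A$. We use the patterns
\begin{align*}
\Band(T,b)&=\{(i,j)\mid 0\le i,j<T,\ 0\le i-j\le b\},\\
\Cyc(T,b)&=\{(i,j)\in(\Z/T)^2\mid i-j\in\{0,\dots,b\}\}\qquad(T>b).
\end{align*}
We show that a long band misses at most $n/b$ of the rank per block, and that this loss is an integer. Widening the band by two lowers any positive loss. Together these facts give the width $\Oc(\sqrt n)$.

\subsection{The Rank Density of a Band}

Let $\KK=\K(x_{l,s,j}\mid1\le l\le m,\ 0\le s\le b,\ j\in\Z)$, and let $\sigma$ be the automorphism raising $j$ by one. Let $R=\KK[[\tau;\sigma]]$ be the ring of series $\sum_{s\ge0}\tau^sa_s$ with $a\tau=\tau\sigma(a)$. Then $D=R[\tau^{-1}]$ is a skew field.

For a matrix $H=\sum_s\tau^sH_s$ over $D$, put $H(i,j)=\sigma^j(H_{i-j})$. Multiplication over $D$ corresponds to multiplication of these infinite block matrices. For $H$ over $R$ they are lower triangular, so the truncation $H^{[T]}=(H(i,j))_{0\le i,j<T}$ is multiplicative.

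The truncations of
\[P=\sum_{s=0}^b\tau^s\sum_lx_{l,s,0}A_l\]
are the generic matrices of pattern $\Band(T,b)$. Elimination with pivots of least $\tau$-order gives $X,Y\in\mathrm{GL}_n(R)$ with
\begin{equation}\label{eq:smith}
XPY=\Delta=\mathrm{diag}(\tau^{e_1},\dots,\tau^{e_{r_b}},0,\dots,0).
\end{equation}
Thus $r(\Band(T,b))=r_bT-\Oc(1)$ as $T\to\infty$. The \emph{rank density} $r_b$ is an integer, is nondecreasing in $b$, and is at most $\rho$.

\begin{lemma}\label{lem:density}
We have $\rho-r_b\le\rho/(b+2)$.
\end{lemma}

\begin{proof}
Let $r(p,q)$ be the generic rank of the first $p$ block rows and $q$ block columns of the band, where $s=p-q\in\{-1,\dots,b+1\}$. Let $p,q\ge1$. For $0\le s\le b$, Corollary~\ref{cor:corner} gives $2r(p,q)\ge r(p-1,q)+r(p,q-1)+\rho$. For $s=-1$ the last column is empty, so $r(p,q)=r(p,q-1)$. For $s=b+1$ the last row is empty, so $r(p,q)=r(p-1,q)$. The function
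\[f(p,q)=\rho\,\frac{(b+1)(p+q)+s(b-s)}{2b+4}\]
satisfies all three relations with equality. By induction, $r-f$ is bounded below by its minimum over the finitely many pairs with $pq=0$. Now let $p=q\to\infty$.
\end{proof}

\subsection{Widening the Band}

We will add a few blocks far from the diagonal. The next lemma moves them back into a band.

\begin{lemma}\label{lem:uncross}
Suppose that, for $0\le i<T$, row $i$ of $\Pi$ occupies an interval $[l_i,i]$. Suppose that for every $j\ge0$ at most $j+1+b'$ rows have $l_i\le j$. Then $r(\Pi)\le r(\Band(T,b'))$.
\end{lemma}

\begin{proof}
Suppose $i<i'$ and $l_{i'}<l_i$. Let $x$ and $y$ be block rows $i$ and $i'$ of a generic matrix. Write $y=y'+y''$, with $y'$ supported on $[l_{i'},i]$ and $y''$ on $(i,i']$. For an indeterminate $z$, the rows $x+zy'$ and $x-zy''$ are supported on $[l_{i'},i]$ and $[l_i,i']$. They are row equivalent to $x+zy'$ and $y$, which specialise to $x$ and $y$. So exchanging $l_i$ and $l_{i'}$ does not lower the generic rank.

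After finitely many exchanges the $l_i$ are sorted. The hypothesis with $j=l_i$ then gives $l_i\ge i-b'$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $r_b<\rho$, then $r_{b+2}\ge r_b+1$.
\end{proposition}

\begin{proof}
Write $r=r_b$, and let $e\ge0$ bound the exponents in \eqref{eq:smith}. Let $N$ consist of the last $n-r$ columns of $Y$, and $C$ of the last $n-r$ rows of $X$. Put
\[G=Y\,\mathrm{diag}(\tau^{-e_1},\dots,\tau^{-e_r},0,\dots,0)\,X.\]
Then $PN=0$, and $PGw=w$ whenever $Cw=0$.

\smallskip\noindent\emph{Step 1: an augmenting chain.}
Write a matrix over $\KK$ as $\sum c_aH_a$, with the $H_a$ over $\K$ and the $c_a$ linearly independent over $\K$. Call the span of the $H_a$ its \emph{hull}. Hulls are unchanged by $\sigma$. If several matrices involve disjoint sets of variables, the hull of their product is spanned by products of elements of their hulls.

Let $\mathcal N$, $\mathcal G$ and $\mathcal C$ be the sums of the hulls of all $\tau$-coefficients of the columns of $N$, of $G$, and of the rows of $C$, respectively. Put
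\[U=\sum_{k\ge0}(\mathcal G\A)^k\mathcal N\subset\K^n,\qquad W=\A U.\]
Suppose $\mathcal CW=0$. Then $P$ maps the right $D$-span $UD$ onto $WD$, with section $G$. Its kernel on $UD$ contains the $n-r$ independent columns of $N$. So $\dim U-\dim W\ge n-r$, contradicting $r<\rho$.

Hence $\mathcal C\A(\mathcal G\A)^{\ell-1}\mathcal N\ne0$ for some $\ell\ge1$. Each coefficient involves finitely many variables, and distant shifts make these sets disjoint. So there are $B_1,\dots,B_\ell\in\A$, a column $\nu$ of $N$, a row $\chi$ of $C$ and integers $s_0,\dots,s_\ell$ such that
\begin{equation}\label{eq:chain}
\sigma^{\ell L}(\chi_{s_\ell})\,B_\ell\,\sigma^{(\ell-1)L}(G_{s_{\ell-1}})\,B_{\ell-1}\cdots\sigma^L(G_{s_1})\,B_1\,\nu_{s_0}\ne0
\end{equation}
for all large $L$. Fix such an $L>e+\max_k|s_k|$.

\smallskip\noindent\emph{Step 2: repeating the chain.}
For $a\ge0$, let $\bar a\in\{0,\dots,\ell\}$ be its residue modulo $\ell+1$. Put $i_a=(a+1)L$ and $j_a=i_a+s_{\bar a}$. Divide the indices into consecutive \emph{groups} of size $\ell+1$, and keep the groups whose positions all lie below $T-e$. Their number is $T/((\ell+1)L)-\Oc(1)$. All positions exceed $e$.

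For each kept index $a$ with $\bar a\ne0$, place the block $y_aB_{\bar a}$ at $(i_a,j_{a-1})$, where $y_a$ is a new variable. Call the resulting block matrix $Z$. We claim that adding $Z$ to $P^{[T]}$ raises the rank by at least the number of groups.

The matrix $\Delta^{[T]}$ is a partial permutation matrix. Put $G'=Y^{[T]}(\Delta^{[T]})^\top X^{[T]}$. For $i\ge e$ and $j<T-e$, truncation removes no term from the sum defining $G(j,i)$, so $G'$ has the same $(j,i)$ block as $G$. By the choice of $L$,
\begin{equation}\label{eq:causal}
G(j_{a'},i_a)=0,\qquad\nu(j_{a'},i_a)=0,\qquad\chi(j_{a'},i_a)=0\qquad\text{if }a'<a.
\end{equation}
So a nonzero term of $ZG'Z\cdots G'Z$ uses the variables $y_a$ in strictly increasing order, read from the right. In particular $G'Z$ is nilpotent.

Consequently, the submatrix of $\Delta^{[T]}+X^{[T]}ZY^{[T]}$ on the nonzero rows and columns of $\Delta^{[T]}$ is invertible. Its Schur complement is the restriction of
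\[\sum_{k\ge0}(-1)^kX^{[T]}Z(G'Z)^kY^{[T]}\]
to the other rows and columns. For each group $\{a,\dots,a+\ell\}$, select the column of $\nu$ in block $i_a$ and the row of $\chi$ in block $j_{a+\ell}$. By \eqref{eq:causal}, the selected square matrix is triangular. In its diagonal entry for this group, the coefficient of $y_{a+1}\cdots y_{a+\ell}$ is, up to sign, $\sigma^{i_a}$ applied to \eqref{eq:chain}. This is nonzero, which proves the claim.

\smallskip\noindent\emph{Step 3: returning to a band.}
Enlarge the support of each row of $P^{[T]}+Z$ to an interval $[l_i,i]$. A row with $l_i\le j$ either has $i\le j+b$, or is a row $i_a$ with $j_{a-1}\le j<i_a$. As $i_a-j_{a-1}<2L$, there are at most two rows of the second kind. Lemma~\ref{lem:uncross} gives
\[r(\Band(T,b+2))\ge rT+\frac T{(\ell+1)L}-\Oc(1).\]
So $r_{b+2}>r$, and both numbers are integers.
\end{proof}

\subsection{Closing the Band}

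The proof above gives no useful bound on $L$. Divisibility lets us shorten the band without one.

\begin{proposition}\label{prop:cyc}
For $b=3\lceil\sqrt n\rceil$ and $T>\max(2n,b)$, we have $r(\Cyc(T,b))=T\rho$.
\end{proposition}

\begin{proof}
Put $b_0=\lceil\sqrt n\rceil$. Lemma~\ref{lem:density} gives $\rho-r_{b_0}<b_0$, so $r_b=\rho$ by Proposition~\ref{prop:strict}.

Next, $T$ divides $r(\Cyc(T,b))$. To see this, define $\KK$, $D$ and $P$ as before, but with $j\in\Z/T$. There is a ring homomorphism $D\to\KK((z))^{T\times T}$ sending $a\in\KK$ to $\mathrm{diag}(a,\sigma a,\dots,\sigma^{T-1}a)$, and $\tau$ to the cyclic shift with corner entry $z$. It multiplies ranks by $T$, since every matrix over a skew field is equivalent to one of the form $\mathrm{diag}(1,\dots,1,0,\dots,0)$. The image of $P$ has pattern $\Cyc(T,b)$ and algebraically independent coefficients, so it has the generic rank.

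Since $\Band(T,b)\subset\Cyc(T,b)$, divisibility gives $r(\Cyc(T,b))=T\rho$ for all large $T$. Now suppose this equality holds for $T+1$, where $T>\max(2n,b)$. Deleting the last block row and column of $\Cyc(T+1,b)$ leaves a subpattern of $\Cyc(T,b)$. Hence
\[r(\Cyc(T,b))\ge(T+1)\rho-2n>T(\rho-1),\]
and divisibility completes the downward induction.
\end{proof}

\subsection{Recovering the Subspace}

Put $J=\max(2,\lceil(2n+1)/b\rceil)$ and $T=Jb$, so that $J=\Oc(\sqrt n)$. Let $P$ be a matrix over $\K$ of pattern $\Cyc(T,b)$. Merge its blocks in runs of $b$. Then $P$ acts on vectors $y=(y_k)_{k\in\Z/J}$, with $y_k\in(\K^n)^b$, by
\[(Py)_k=D_ky_k+E_ky_{k-1},\qquad D_k,E_k\in\K^{b\times b}\otimes\A.\]
For $1\le k<J$, let $\Lambda_k$ be the space of tuples $(y_0,y_{k-1},y_k,y_{J-1})$ coming from vectors $y$ for which $Py$ is supported on $\{0,k\}$. Such a tuple determines $((Py)_0,(Py)_k)$. Call this linear map $\varphi_k$.

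\begin{algo}[Minimal shrunk subspace]\label{alg:shrunk}\leavevmode
\begin{enumerate}
\item Draw a random matrix $P$ of pattern $\Cyc(T,b)$.
\item For each $k$, compute $\Lambda_k$, $\ker\varphi_k$, and a linear map $\psi_k\colon(\K^n)^{2b}\to\Lambda_k\subset(\K^n)^{4b}$ with $\varphi_k\psi_k=\mathrm{id}$ on $\Img\varphi_k$.
\item Let $U_0\subset\K^n$ be spanned by the components of all $\ker\varphi_k$. Let $\mathcal S$ be spanned by the $n\times n$ blocks of all $\psi_k$.
\item Return the smallest $U\supset U_0$ with $\mathcal S\A U\subset U$, together with $n-\dim U+\dim\A U$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:cyc}. We may thus assume $\rank P=T\rho$.

\emph{Correctness.} Let $U_*$ be the minimal shrunk subspace and $W_*=\A U_*$. The restriction $U_*^T\to W_*^T$ of $P$ has a kernel of dimension at least $T(n-\rho)=\dim\ker P$. It is therefore onto, and $P^{-1}(W_*^T)=U_*^T$. It follows that $U_0\subset U_*$ and $\mathcal SW_*\subset U_*$. Hence $U\subset U_*$.

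Put $W=\A U$. A tuple $u\in\Lambda_k$ differs from $\psi_k\varphi_ku$ by an element of $\ker\varphi_k$. This gives the following property.
\begin{quote}
$(*_k)$\quad If $Py\in W^T$ is supported on $\{0,k\}$, then $y_0,y_{k-1},y_k,y_{J-1}\in U^b$.
\end{quote}
We show that $y\in U^T$ whenever $Py\in W^T$ is supported on a single index $k$. For $k=0$ this follows from $(*_1),\dots,(*_{J-1})$. For $k\ge1$, start from $(*_k)$ and argue by induction in both directions.
\begin{itemize}
\item Suppose $y_j\in U^b$ with $k\le j<J-1$. Keep only $y_{j+1},\dots,y_{J-1}$ and set the other components to zero. The image of this vector is $-E_{j+1}y_j$ at $j+1$, is $E_0y_{J-1}$ at $0$, and vanishes elsewhere. By $(*_{j+1})$, $y_{j+1}\in U^b$.
\item Suppose $y_j\in U^b$ with $0<j<k$. Keep only $y_0,\dots,y_{j-1}$. The image is $D_0y_0$ at $0$, is $-D_jy_j$ at $j$, and vanishes elsewhere. By $(*_j)$, $y_{j-1}\in U^b$.
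\end{itemize}
In particular $\ker P\subset U^T$. Since $W^T\subset W_*^T\subset\Img P$, we also get $P(U^T)=W^T$. Thus $\dim U-\dim W=n-\rho$, and $U=U_*$ by minimality.

\emph{Complexity.} Step 1 needs $M=\Theta(n^{3/2})$ random elements of $\A$. They are the rows of the product of a random $M\times m$ matrix with the $m\times n^2$ matrix of generators. Using square blocks of size $M$, this costs
\[\Oc\big(\lceil m/M\rceil\,n^{1/2}M^\omega\big)=\Oc\big((m+n^{3/2})\,n^{3\omega/2-1}\big).\]

The space $\Lambda_k$ is the direct sum of two linear relations. The first consists of the pairs $(y_0,y_{k-1})$ compatible with the equations $(Py)_1=\dots=(Py)_{k-1}=0$. The second consists of the pairs $(y_k,y_{J-1})$ compatible with $(Py)_{k+1}=\dots=(Py)_{J-1}=0$. One forward sweep and one backward sweep compute them all, with one elimination of size $\Oc(nb)$ per index. So Step 2 costs $\Oc(J(nb)^\omega)=\Oc(n^{(3\omega+1)/2})$.

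The space $U_0$ is spanned by $\Oc(Jnb^2)=\Oc(n^{5/2})$ vectors. A basis costs $\Oc(n^{\omega+3/2})$, which is within the bound. The space $\mathcal S$ has $\Oc(Jb^2)=\Oc(n^{3/2})$ generators.

For Step 4, draw $2n$ random elements of each of $\A$ and $\mathcal S$, as in Step 1. Start with $U'=U_0$ and $W'=0$. In each of $2n$ rounds, take unused samples $A\in\A$ and $S\in\mathcal S$ and random vectors $u\in U'$, $w\in W'$. Add $Au$ to $W'$ and $Sw$ to $U'$. Unless $\A U'\subset W'$ and $\mathcal SW'\subset U'$ already hold, the Schwartz--Zippel lemma shows that $\dim U'+\dim W'$ grows with high probability. So the process ends at $(U,\A U)$. Each round costs $\Oc(n^2)$.
\end{proof}

\section{Conclusion and Open Problems}

\paragraph{Conclusion.}
At any fixed precision, the Skyscraper Invariant is computable within the matrix multiplication bound for the rank invariant, up to logarithmic factors. This holds however large the indecomposable summands are. Our results are bounds on arithmetic operations for randomised algorithms. We have not implemented the algorithms or analysed their bit complexity over $\mathbb Q$.

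\paragraph{Narrower bands.}
We do not know whether the width $\Oc(\sqrt n)$ is necessary. Polylogarithmic width would bring the elimination in Algorithm~\ref{alg:shrunk} down to $\Ot(n^{\omega+1})$.

\paragraph{Dependence on the precision.}
Algorithm~\ref{alg:sky} treats the grid points separately, and its output has $\Ot(\eps^{-2d-1})$ entries. Can samples be shared between neighbouring points so that the runtime becomes $\Ot(t^\omega)$ per entry?

\end{document}
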